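\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.15cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ev}{\mathcal E}
\newcommand{\ov}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\s}{\sigma}
\newcommand{\tyx}{T_{\ev\to\ov}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp delay asymptotics in random-access grid networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mean packet delay in a random-access network on the $L\times L$ toric grid. For a fixed grid and load $\rho\uparrow1$, the delay under the best activation rate is asymptotic to a constant times $(1-\rho)^{-(L+1)}$. This is one power more than the known lower bound. For fixed rates and $L\to\infty$ we treat every activity factor and all loads except two threshold values: the delay stays bounded, or it equals $\exp(2\tau L+O(\sqrt L))$, or the queues are unstable. Here $\tau$ is the surface tension of the hard-core model on $\Z^2$.

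We prove that $\tau$ is positive exactly when this model has more than one Gibbs measure, and that the mixing time of the activity process is $\exp(2\tau L+O(\sqrt L))$ at every activity factor. The proofs combine an exact formula for the delay with monotonicity and planar crossing estimates.
\end{abstract}

\noindent\textbf{Keywords:} wireless random-access networks; grid topologies; delay scaling; hard-core model; surface tension; mixing times.

\section{Introduction}

In a wireless network operated by the Carrier-Sense Multiple-Access (CSMA) protocol, a node transmits after a random back-off period, provided that no interfering node is active. In the standard model~\cite{BKMS} the set of active nodes evolves as Glauber dynamics for the hard-core model on the conflict graph. On a grid, high throughput requires one of the two checkerboard patterns to prevail. The nodes of the other pattern are then starved until the network switches, and their packets accumulate.

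Zocca, Borst, van Leeuwaarden and Nardi~\cite{ZBLN} quantified this effect on the $L\times L$ toric grid. They bounded the switching time from below as the activity factor $\s$ grows large, and obtained a lower bound of order $(1-\rho)^{-L}$ for the delay at load $\rho$. Nardi, Zocca and Borst~\cite{NZB} then found the exact exponent of the switching time and its limit law, and Baldassarri, Jacquier and Zocca~\cite{BJZ} described the critical configurations. Delay lower bounds for other topologies are given in~\cite{BBL}. Upper bounds are available at low load~\cite{JLNSW,SA} and for modified protocols~\cite{LM}.

The regime in which $\s$ is fixed and the grid grows has mainly been studied through mixing times. Contour arguments show that mixing is exponentially slow for large $\s$~\cite{Borgs,Randall}. The best result we know of is due to Blanca, Chen, Galvin, Randall and Tetali~\cite{BCGRT}, who prove both slow mixing on the torus and phase coexistence for $\s>5.3506$. These arguments do not give the exponential rate, and they do not derive slow mixing from coexistence. For the Ising model with free boundary, the rate was identified as the surface tension in~\cite{Mar,CGMS}.

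We obtain matching upper and lower bounds in both regimes. For a fixed grid we find the asymptotics of the delay including the constant, and the true order turns out to be $(1-\rho)^{-(L+1)}$. For a growing grid we show, with no restriction on $\s$, that a stable network has either bounded delay or delay $\exp(2\tau L+O(\sqrt L))$, apart from two threshold loads. Along the way we prove that mixing on the torus is exponentially slow if and only if phases coexist, and we determine the rate.

Several of our tools are adapted from earlier work. The crossing estimate follows the Russo--Seymour--Welsh theory for the random-cluster model: the symmetric domains come from Beffara and Duminil-Copin~\cite{BD}, and the scheme of pushing and separating crossings in a strip from~\cite{DST,DT}. Bounding delays from below through a bottleneck is an idea of~\cite{BBL}. The computation of a transition time from an electrical network is standard in metastability~\cite{BH}.

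Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:heavy} treats a fixed grid. Sections~\ref{sec:tension}, \ref{sec:mixing} and~\ref{sec:large} treat, in this order, the surface tension, the mixing time and the delay in a large grid. Section~\ref{sec:concl} lists what remains open.

\section{Model description}\label{sec:model}

\subsection{Network dynamics}

We use the model of~\cite{ZBLN}. The conflict graph is the torus $\Z_L^2$ with $L\ge4$ even, and $\Omega\subseteq\{0,1\}^{\Z_L^2}$ is the collection of its independent sets. A node is even or odd according to the sum of its coordinates. The \emph{dominant states} $\ev$ and $\ov$ consist of all even and all odd nodes, respectively.

Packets arrive at each node as a Poisson process of rate $\lambda>0$. An inactive node without active neighbors starts a transmission at rate $\nu$. Transmissions are exponential with mean $1/\mu$. After a transmission the node becomes inactive with probability $p\in(0,1]$, and otherwise starts another one. Each start takes the first waiting packet, or a dummy packet if none is waiting.

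The activity process $X(t)\in\Omega$ therefore does not depend on the queues. It is reversible with respect to
\[
\pi(x)=Z^{-1}\s^{|x|},\qquad \s=\nu/(p\mu).
\]
We write $q(x,y)$ for its transition rates, $\mathcal G$ for its generator, and
\[
\cD(f)=\tfrac12\sum_{x,y}\pi(x)q(x,y)(f(y)-f(x))^2,\qquad \trel=\sup_f\frac{\Var_\pi f}{\cD(f)}
\]
for its Dirichlet form and relaxation time. The total-variation mixing time at distance $1/4$ is $\tmix$, and $T_{x\to y}$ is the hitting time of $y$ from $x$.

Fix an odd node $i$. Let $\theta_L=\pi(x_i=1)$, and let $Q(t)$ be the number of packets waiting at $i$. The mean stationary delay is $\E W=\E Q/\lambda+1/\mu$. The normalized load is $\rho=2\lambda/\mu$.\footnote{The definition in~\cite{ZBLN} is printed as $\lambda/2\mu$, but $2\lambda/\mu$ is the quantity used there.}

\subsection{Monotonicity and phases}

Write $x\preceq y$ if $x_v\le y_v$ at even nodes and $x_v\ge y_v$ at odd nodes. Increasing events and stochastic domination refer to this order. For a finite set $D$ of nodes in the plane, a cylinder or a torus, $\pi_D$ is the hard-core measure on the subgraph induced by $D$. We use the following standard facts~\cite{BS,GHM}.
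\begin{itemize}
\item[(F1)] The weights of $\pi_D$ and of all its marginals are log-supermodular. In particular $\pi_D$ satisfies the FKG inequality, also after the states of some nodes have been fixed.
\item[(F2)] Given the state outside $D$, the law in $D$ is $\pi_{D'}$, where $D'$ consists of the nodes of $D$ with no active neighbor outside $D$. This law is $\preceq\pi_D$ if all active outside neighbors are odd, and $\succeq\pi_D$ if they are all even.
\end{itemize}

A finite set $D\subset\Z^2$ is a \emph{plus domain} if all its outside neighbors are odd, and a \emph{minus domain} if they are all even. As plus domains increase to $\Z^2$, the measures $\pi_D$ decrease to a Gibbs measure $\pi^+$. Minus domains similarly give $\pi^-$. Both measures are invariant and ergodic under even translations. Let $\theta^+$ and $\theta^-$ be the $\pi^+$-probabilities that a given even, respectively odd, node is active. Then $\theta^+\ge\theta^-$, and the Gibbs measure is unique if and only if $\theta^+=\theta^-$. Otherwise we say that \emph{phases coexist}.

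Next consider the cylinder $\Z_L\times\{0,\dots,n\}$. Fix row $0$ in state $a$ and row $n$ in state $b$. Let $Z_n^{ab}$ and $P_n^{ab}$ be the partition function and the law of the remaining rows. Write $+$ for the row in which all even nodes are active, and $-$ for the row in which all odd nodes are active. A horizontal shift shows that $Z_n^{++}=Z_n^{--}$ and $Z_n^{+-}=Z_n^{-+}$. For $n\ge2$ put
\begin{equation}\label{eq:tau}
R_L(n)=\frac{Z_n^{+-}}{Z_n^{++}},\qquad\text{and let}\qquad \tau=\tau(\s)=-\lim_{L\to\infty}\frac1L\log R_L(L).
\end{equation}
This is the \emph{surface tension}. The limit, taken along even $L$, exists by Theorem~\ref{thm:tension}.

\subsection{Stability conditions}

Node $i$ starts transmissions at mean rate $\mu\theta_L$, and $(X,Q)$ is a quasi-birth-and-death process with finitely many phases. It is therefore positive recurrent if and only if $\rho<2\theta_L$, and in that case $Q$ has a geometric tail~\cite{Neuts}.

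Georgii and Higuchi~\cite{GH} proved that every translation-invariant Gibbs measure of the hard-core model on $\Z^2$ is a mixture of $\pi^+$ and $\pi^-$. Applying this to the local limits of $\pi$ gives
\begin{equation}\label{eq:thetalim}
2\theta_L\to\theta^++\theta^-,\qquad L\to\infty .
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Transition times and delays}

Let $\Delta(x)=L^2/2-|x|$ be the efficiency gap of a state $x$, and let $x-v$ be the state obtained by deactivating $v\in x$. Define
\begin{equation}\label{eq:kappa}
\kappa_L=\min_f\sum_{x:\,\Delta(x)=L}\ \sum_{v\in x}\big(f(x)-f(x-v)\big)^2 ,
\end{equation}
where the minimum is over all $f:\Omega\to\mathbb R$ with $f(\ev)=0$, $f(\ov)=1$, and $f(x)=f(x-v)$ whenever $v\in x$ and $\Delta(x)<L$. This is the effective conductance of a finite network that depends on $L$ only. We will see that $0<\kappa_L<\infty$.

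\begin{theorem}[Heavy-traffic delay]\label{thm:heavy}
Fix $L$. The following hold as $\s\to\infty$, with implied constants depending only on $L$.
\begin{itemize}
\item[{\rm a)}] $\displaystyle \E\tyx=\frac{\s^L}{p\mu\kappa_L}\big(1+O(\s^{-1})\big)$ and $2\theta_L=1-\s^{-1}+O(\s^{-2})$.
\item[{\rm b)}] For every stable load $0<\rho<2\theta_L$,
\[
\E W=\frac{\E\tyx}{2(2\theta_L-\rho)}\Big(1+O\Big(\frac1{\rho\s}\Big)\Big).
\]
\end{itemize}
Consequently, for fixed $\mu$ and $p$, the infimum of the delay over all stabilizing activation rates satisfies
\begin{equation}\label{eq:opt}
\inf_\nu\E W\sim\frac{(L+1)^{L+1}}{2p\mu\kappa_L\,L^L}\Big(\frac1{1-\rho}\Big)^{L+1},\qquad\rho\uparrow1,
\end{equation}
and $\s=(1+1/L)/(1-\rho)$ is asymptotically optimal.
\end{theorem}

Theorem~3.2 of~\cite{ZBLN} states that $\liminf_{\s\to\infty}\E W/\E\tyx\ge1/(4-2\rho)$. Part b) shows that the limit is $1/(2-2\rho)$. The earlier bound counts the packets that accumulate during one starvation period. In heavy traffic the backlog carries over many such periods, which accounts for the extra power in~\eqref{eq:opt}.

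Our second result concerns large grids. From now on, except in Section~\ref{sec:heavy}, $c$ and $C$ denote positive constants that may depend on $\lambda,\mu,\nu,p$ but not on $L$. The same applies to implied constants.

\begin{theorem}[Delay in large grids]\label{thm:large}
Fix $\lambda,\mu,\nu,p$, with any value of $\s>0$. The following hold for all sufficiently large even $L$.
\begin{itemize}
\item[{\rm a)}] If $\rho<2\theta^-$, the queues are stable and $\E W\le C$.
\item[{\rm b)}] If $2\theta^-<\rho<\theta^++\theta^-$, the queues are stable, $\tau>0$, and
\[
L^{-C}e^{2\tau L}\le\E W\le e^{2\tau L+C\sqrt L}.
\]
\item[{\rm c)}] If $\rho>\theta^++\theta^-$, the queues are unstable.
\end{itemize}
\end{theorem}

In case a) a node is served fast enough even in the phase that disfavors it, so the switching time does not matter. In case b) it needs both phases and has to wait for a switch. The interval in b) is non-empty exactly when phases coexist.

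\subsection{Surface tension}

\begin{theorem}[Surface tension]\label{thm:tension}
For every $\s>0$ the limit $\tau$ in~\eqref{eq:tau} exists, and
\begin{equation}\label{eq:Rest}
\log R_L(n)=-\tau L+O(\sqrt L)\qquad\text{uniformly for }\sqrt L\le n\le L .
\end{equation}
We have $\tau>0$ if phases coexist, and $\tau=0$ otherwise. Moreover, $2\tau(\s)=\log(\s/4)+o(1)$ as $\s\to\infty$.
\end{theorem}

For large $\s$, the delay in Theorem~\ref{thm:large}b) thus grows roughly like $(\s/4)^L$. The factor $4^L$ counts the shapes of the two interfaces present during a switch.

\subsection{Mixing times}

\begin{theorem}[Mixing time]\label{thm:mixing}
For every $\s>0$ and all sufficiently large even $L$,
\[
L^{-C}e^{2\tau L}\le\trel\le e^{2\tau L+C\sqrt L},
\]
and the same bounds hold for $\tmix$. In particular, mixing is exponentially slow in $L$ if and only if phases coexist.
\end{theorem}

For the upper bound we move from one state to another by sweeping a seam of width $\sqrt L$ around the torus, while a second seam stays in place. Each seam costs a factor of about $e^{\tau L}$. For the lower bound we show that a switch requires a droplet of diameter almost $L$, and that such a droplet costs $e^{2\tau L}$.

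\section{Proof of Theorem~\ref{thm:heavy} (heavy-traffic delay)}\label{sec:heavy}

\subsection{A formula for the delay}

The next identity is of Pollaczek--Khinchine type. It holds for all $L$ and $\s$, and will be used again in Section~\ref{sec:large}. Let $g$ be the solution of
\[
-\mathcal Gg(x)=\mu(x_i-\theta_L),\qquad\pi(g)=0 .
\]

\begin{proposition}\label{prop:formula}
Suppose that $\delta:=\mu\theta_L-\lambda>0$. There is a probability measure $\eta$ on $\Omega$ with $\eta(x)\le(\mu/\lambda)\,x_i\pi(x)$ such that
\[
\E W=\frac1\mu+\frac{\theta_L+\eta(g)}{\delta}.
\]
\end{proposition}

\begin{proof}
Write $\theta=\theta_L$ and work in stationarity. By reversibility, starts at $i$ that leave the network in state $x$ occur at rate $\mu x_i\pi(x)$. Starts with a real packet have total rate $\lambda$. We can thus write $\mu x_i\pi(x)=\lambda\eta(x)+\delta\eta'(x)$, where the probability measures $\eta$ and $\eta'$ correspond to real and dummy packets.

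Consider $Y=Q+X_i-g(X)$. The sum $Q+X_i$ increases by one at arrivals and at dummy starts, and decreases by one at completions. We regard a dummy start as a separate jump of $Y$ from $-g(X)$ to $1-g(X)$, made right after the transition that causes it. The other jumps have constant drift $\lambda-\mu x_i-\mathcal Gg(x)=-\delta$. Their squares have mean rate
\[
V=\lambda+\mu\theta+2\cD(g)-2p\mu\sum_{x:\,x_i=1}\pi(x)\big(g(x)-g(x-i)\big).
\]
By reversibility the last term equals $-2\pi(x_i\cdot(-\mathcal Gg))=-2\mu\theta(1-\theta)$. Also $\cD(g)=\mu\pi(x_ig)=\lambda\eta(g)+\delta\eta'(g)$. Since $Q$ has a geometric tail, the mean drift of $Y^2$ vanishes:
\[
0=-2\delta(\E Q+\theta)+V+\delta\big(1-2\eta'(g)\big).
\]
Substituting $V$ and using $\lambda+\delta=\mu\theta$ gives $\delta\,\E Q=\lambda(\theta+\eta(g))$.
\end{proof}

\subsection{Transition time}

Give the edge $\{x,x-v\}$ the conductance $\pi(x)p\mu=p\mu\pi(\ev)\s^{-\Delta(x)}$, and let $r(x,y)$ be the effective resistance. Recall that $\E T_{x\to y}+\E T_{y\to x}=r(x,y)$, and that the mean time spent in $x$ during $T_{x\to y}$ is $\pi(x)r(x,y)$; see~\cite{BH,LP}. Note that $\pi(\ev)=\pi(\ov)=\frac12+O(\s^{-1})$.

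The communication height between $\ev$ and $\ov$ is $L+1$; see \cite[Theorem~3.3]{ZBLN} and~\cite{NZB}. That is, every path from $\ev$ to $\ov$ visits a state with $\Delta\ge L+1$, and some path has $\Delta\le L+1$ throughout. The first fact shows that the constraints in~\eqref{eq:kappa} can be met, and the second that $\kappa_L>0$. By the Dirichlet principle,
\[
\frac{\s^L}{p\mu\pi(\ev)\,r(\ev,\ov)}=\min_{f(\ev)=0,\ f(\ov)=1}\ \sum_x\sum_{v\in x}\s^{L-\Delta(x)}\big(f(x)-f(x-v)\big)^2 .
\]
Testing with a minimizer of~\eqref{eq:kappa} bounds the right-hand side by $\kappa_L+O(\s^{-1})$. Conversely, the minimizers here take values in $[0,1]$, and each of their limit points as $\s\to\infty$ is admissible in~\eqref{eq:kappa}. The right-hand side thus converges to $\kappa_L$. It is a rational function of $\s$, so the error is $O(\s^{-1})$. Since $\E\tyx=r(\ev,\ov)/2$, the first claim in a) follows.

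A state $x$ leaves exactly $4\Delta(x)$ edges with both ends inactive. These edges form the cut between the set of active even and inactive odd nodes and its complement. A cut with four edges isolates one node. The states with $\Delta=1$ are therefore the $L^2$ states obtained from $\ev$ or $\ov$ by one deactivation. Hence $\pi(\Delta)=L^2/(2\s)+O(\s^{-2})$, and $2\theta_L=1-2\pi(\Delta)/L^2$ gives the second claim.

\subsection{Delay}

Every $x\ne\ov$ is joined to $\ev$ by a path on which $\Delta\le\Delta(x)+L$. We recall the argument of~\cite{NZB}. Choose two adjacent columns that contain an inactive odd node, and deactivate the at most $L-1$ active odd nodes in them. Then sweep to the right, column by column, starting with the second of the two. Activate each even node after deactivating its right neighbor if necessary. In the sweep every deactivation is followed at once by an activation, which proves the claim.

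Let $T=\E\tyx$. Adding the resistances along this path gives
\[
\pi(x)r(x,\ev)=O\big(\s^{L-1}/(p\mu)\big)=O(T/\s),\qquad x\ne\ev,\ov .
\]
By Dynkin's formula, $g(x)-g(\ev)$ is the mean of $\int\mu(X_i(t)-\theta_L)\,dt$ over the period $T_{x\to\ev}$. Therefore
\[
\sum_{x\ne\ev,\ov}\pi(x)\,|g(x)-g(\ev)|=O(\mu T/\s).
\]
During $T_{\ov\to\ev}$ the mean time spent in $\ov$ is $2\pi(\ov)T=T(1+O(\s^{-1}))$, so $g(\ov)-g(\ev)=\mu T(\frac12+O(\s^{-1}))$. Together with $\pi(g)=0$, these two estimates give $g(\ov)=\mu T(\frac14+O(\s^{-1}))$. Since $\eta(\ev)=0$ and $\eta\le(2/\rho)\pi$, they also give
\[
\eta(g)=\frac{\mu T}4\Big(1+O\Big(\frac1{\rho\s}\Big)\Big).
\]
Now b) follows from Proposition~\ref{prop:formula}, because $\delta=\mu(2\theta_L-\rho)/2$.

Finally, let $\rho\uparrow1$ and write $\s=s/(1-\rho)$. Stability forces $\s\to\infty$, and then $s\ge1-o(1)$. By a) and b), uniformly over such $s$,
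\[
\E W=\frac{1+o(1)}{2p\mu\kappa_L(1-\rho)^{L+1}}\cdot\frac{s^L}{1-1/s+o(1)} .
\]
On $s>1$ the function $s^{L+1}/(s-1)$ has its minimum $(L+1)^{L+1}/L^L$ at $s=1+1/L$. This proves~\eqref{eq:opt}.\qed

\section{Proof of Theorem~\ref{thm:tension} (surface tension)}\label{sec:tension}

\subsection{Paths and quads}

Joining diagonal neighbors turns the odd nodes into a square lattice $\mathbb L^+$ and the even nodes into its planar dual $\mathbb L^-$. A \emph{plus path} is a path of inactive nodes in $\mathbb L^+$, and a \emph{minus path} is a path of inactive nodes in $\mathbb L^-$. The existence of a plus path is an increasing event, and that of a minus path a decreasing one. Edges of the conflict graph do not cross diagonals. The nodes inside a plus circuit in the plane thus form a plus domain.

In each face of the grid, at least one diagonal has both ends inactive. So the usual planar duality holds: if there is no minus path across a region, there is a plus path across it in the transverse direction, and vice versa. We also use extremal paths in the usual way. The event that the leftmost (lowest, outermost, \dots) crossing equals $\gamma$ depends only on the nodes on $\gamma$ and to the left of it (below it, outside it, \dots).

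A \emph{quad} $\Theta$ is a Jordan domain bounded by four arcs that run alternately along $\mathbb L^-$ and $\mathbb L^+$ and meet at centers of faces. Let $\pi_\Theta$ be the hard-core measure on its interior nodes, with the boundary nodes inactive. A \emph{minus crossing} is a minus path in $\overline\Theta$ between the two arcs in $\mathbb L^-$, and plus crossings are defined likewise. Call $\Theta$ \emph{symmetric} if it is preserved by a symmetry of $\Z^2$ that exchanges the parities. By duality at least one of the two crossings occurs, so for symmetric $\Theta$
\begin{equation}\label{eq:half}
\pi_\Theta(\text{minus crossing})=\pi_\Theta(\text{plus crossing})\ge\tfrac12 .
\end{equation}

For example, take a square of even side length with its corners at centers of faces. Replace two opposite sides by the zigzag lines of $\mathbb L^+$ along them, and the other two by those of $\mathbb L^-$. The resulting \emph{square quad} is symmetric under the rotation by a right angle.

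\subsection{Circuits in a band}

The main geometric estimate is the following. Its constant does not depend on $\s$.

\begin{lemma}[Circuits in a band]\label{lem:rsw}
Let $P=\pi_D$, where $D$ is a subset of a cylinder or torus of circumference $L$ that contains the band $\Z_L\times\{0,\dots,h\}$, with $101\le h\le L/2$. Suppose that $D$ is invariant under the horizontal shift by two, under the reflection in column $0$, and under a parity-exchanging symmetry that turns the band upside down. Then, with an absolute constant $C_1$,
\[
P(\text{the band contains a minus circuit that winds around it})\ge e^{-C_1L/h}.
\]
\end{lemma}

\begin{proof}
Let $d=\lfloor(h-1)/50\rfloor$ and $h'=50d+1$. Put $S=[-d,d]\times\{0\}$ and $S'=S+(8d,0)$. Let $\alpha$ be the probability that a minus path in the band joins $S$ to row $h$. By symmetry, $\alpha$ is also the probability that a plus path in the band joins the image of $S$ in row $h$ to row $0$. If $\alpha\le\frac12$, then by FKG no plus path crosses the band with probability at least $2^{-\lceil L/2d\rceil}$, and the claim follows by duality. So assume $\alpha>\frac12$.

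A \emph{bridge} is a minus path from $S$ to $S'$ in $[-18d,26d]\times[0,h']$. We will show that a bridge exists with probability at least $1/144$. This suffices. Indeed, consider two translates of this event by an even distance strictly between $2d$ and $6d$. Their bridges have interlaced endpoints, so they meet. At most $L/2d$ translates therefore produce a winding circuit, and FKG gives the claim.

In the box $[-18d,18d]\times[0,h']$, let $H_1$ be the event that a minus path joins $S$ to the top, and $H_2$ the event that one joins $S$ to the right side. Then $P(H_1)+2P(H_2)\ge\alpha$, so one of the two events has probability at least $1/6$.

In each case we will define extremal minus paths $\gamma_1$ from $S$ and $\gamma_2$ from $S'$, which both exist with probability at least $1/72$. If they meet, there is a bridge. If not, we will find a region $V$, whose nodes are not examined in determining $\gamma_1$ and $\gamma_2$, and a symmetric quad $\Theta$ in the band, such that
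\begin{itemize}
\item[(i)] $\partial V\cap\overline\Theta\subseteq\gamma_1\cup\gamma_2$, and the two arcs of $\Theta$ in $\mathbb L^-$ do not meet $V$;
\item[(ii)] every path in $\overline\Theta$ between these two arcs has a subpath from $\gamma_1$ to $\gamma_2$ whose interior lies in $V$.
\end{itemize}

Granting this, let $V_0$ be the set of nodes in $V\cap\Theta$. Condition on $\gamma_1$, $\gamma_2$ and all nodes outside $V_0$. By (i), each outside neighbor of $V_0$ is either an inactive even node of $\gamma_1\cup\gamma_2$ or an odd node of $\partial\Theta$. By (F2), the conditional law in $V_0$ is $\preceq\pi_{V_0}$, and $\pi_{V_0}$ is $\preceq$ the marginal of $\pi_\Theta$. By (ii) and~\eqref{eq:half}, a minus path joins $\gamma_1$ to $\gamma_2$ through $V_0$ with conditional probability at least $\frac12$. This gives the bound $1/144$.

\smallskip
\emph{Case 1: $P(H_1)\ge1/6$.} Let $\gamma_1$ be the leftmost path realizing $H_1$, and $\gamma_2$ the rightmost path realizing its translate by $8d$. By FKG both exist with probability at least $1/36$. If they are disjoint, prolong them vertically by half a step at both ends and let $V$ be the region between them. Let $\Theta$ be the square quad obtained from $[-20d+\frac12,30d+\frac12]\times[\frac12,50d+\frac12]$, with its vertical sides in $\mathbb L^-$. Then (i) and (ii) hold.

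\smallskip
\emph{Case 2: $P(H_2)\ge1/6$.} Consider the rectangles
\[
B_1=[-10d-\tfrac12,10d+\tfrac12]\times[-\tfrac12,h'+1],\qquad B_2=[-10d-\tfrac12,26d+\tfrac12]\times[-\tfrac12,h'+1],
\]
and paths in rows $0,\dots,h'$. A path realizing $H_2$ reaches one of the columns $\pm10d$ before the other. By reflection, a minus path in $B_1$ joins $S$ to column $10d$ with probability at least $1/12$. By reflection and translation of $H_2$, a minus path in $B_2$ joins $S'$ to column $-10d$ with probability at least $1/6$. By FKG both exist with probability at least $1/72$.

Prolong such paths by half a step, vertically downwards at the start and diagonally upwards at the end, so that they cut their rectangles in two. Let $\gamma_j$ be the highest such path in $B_j$. Let $U_j$ be the closed part of $B_j$ bounded by $\gamma_j$ that contains the top side. Suppose that $\gamma_1$ and $\gamma_2$ are disjoint, and put $V=B_2\setminus(U_1\cup U_2)$. Since $\gamma_1$ starts to the left of $\gamma_2$, it does not meet $U_2$.

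Let $\ell$ be the line containing the right side of $B_1$, and let $z_1\in\ell$ be the end of $\gamma_1$. The reflection in $\ell$, denoted by $*$, exchanges the parities. The path $\gamma_2$ starts in $B_1\setminus U_1$, ends in $U_1$, avoids $\gamma_1$, and can leave $B_1$ only through $\ell$. It therefore contains an arc $\beta$ that leads from a point $z_2\in\ell$ below $z_1$ to a point of $\ell$ above $z_1$, and otherwise lies to the right of $\ell$.

The loop $\beta\cup\beta^*$ lies in the interior of $B_2$. It surrounds $z_1$ but not the start of $\gamma_1$. Let $z_3$ be the last point of $\gamma_1$ on $\beta^*$. The four arcs
\[
\gamma_1[z_3,z_1],\qquad\gamma_1^*[z_1,z_3^*],\qquad\beta[z_3^*,z_2],\qquad\beta^*[z_2,z_3]
\]
bound a symmetric quad $\Theta$, whose closure lies on or inside the loop and meets $\ell$ in the segment $[z_2,z_1]$.

The boundary of $V$ is contained in the union of $\gamma_1$, $\gamma_2$, $\partial B_2$ and the part of $\ell$ above $z_1$. This gives (i). For (ii), take a path in $\overline\Theta$ from $\gamma_1[z_3,z_1]$ to $\beta$. Stop it at its first visit to $\gamma_2\setminus U_1$, and keep the part after its last previous visit to $\gamma_1$. A path in $\overline\Theta$ can enter or leave $U_1$ only through $\gamma_1$, so after its first point this part lies outside $U_1$. It therefore avoids $\gamma_2$ until its end. As it starts outside $U_2$, its interior lies in $V$.
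\end{proof}

\subsection{Changing the boundary rows}

We abbreviate $R(n)=R_L(n)$. By (F1), the ratio $Z_n^{ay}/Z_n^{+y}$ is a decreasing function of the row $y$, for every $a$ and $n\ge2$. In particular $R(n)\le1$.

\begin{lemma}\label{lem:ratio}
The ratio $R(n)$ is non-decreasing in $n$. Let $w\ge2$ and $n\ge2w$, and let $y$ be a state of the rows $w,\dots,n-w$. Then
\begin{itemize}
\item[{\rm a)}] $P_n^{ab}(y)\ge R(w)^2P_n^{++}(y)$ and $P_n^{ab}(y)\ge R(w)^2P_n^{--}(y)$ for all $a,b$;
\item[{\rm b)}] $P_{n'}^{++}(y)\le\dfrac{R(n')}{R(w)}\,P_n^{++}(y)$ for all $n'\ge n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y'$ and $y''$ be the bottom and top rows of $y$.

a) The ratio $P_n^{ab}(y)/P_n^{++}(y)$ is proportional to $(Z_w^{ay'}/Z_w^{+y'})(Z_w^{y''b}/Z_w^{y''+})$. It is thus smallest at the state $y^+$ in which all even nodes are active. By monotonicity in the boundary rows,
\[
\frac{P_n^{ab}(y^+)}{P_n^{++}(y^+)}\ge\frac{P_n^{--}(y^+)}{P_n^{++}(y^+)}=R(w)^2 .
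\]
The second inequality follows by symmetry.

b) For $m>w$ and any row $u$ we have $Z_m^{u+}=\sum_bZ_w^{ub}\s^{|b|}Z_{m-w}^{b+}$. Hence $Z_m^{u+}/Z_w^{u+}$ is decreasing in $u$. Its maximum divided by its minimum is $R(m)/R(w)$, which shows that $R(m)\ge R(w)$. Now take $m=n'-n+w$. The ratio $P_{n'}^{++}(y)/P_n^{++}(y)$ is proportional to $Z_m^{y''+}/Z_w^{y''+}$, and its minimum is at most one. So its maximum is at most $R(m)/R(w)\le R(n')/R(w)$.
\end{proof}

\begin{lemma}\label{lem:circuit}
Let $0\le k\le n-2$, and let $\mathcal C_k$ be the event that rows $k+1,\dots,n-1$ contain a winding minus circuit. Then
\[
P_n^{++}(\mathcal C_0)\le R(n)^2\qquad\text{and}\qquad R(n)\,P_n^{-+}(\mathcal C_k)\le R(n-k).
\]
\end{lemma}

\begin{proof}
We show that $Z_n^{a+}P_n^{a+}(\mathcal C_k)\le R(n-k)Z_n^{a-}$ for every $a$. The two claims are the cases $a=+$, $k=0$, and $a=-$.

Fix the lowest such circuit $\gamma$ and the state below it. Let $Z^{\gamma+}$ and $Z^{\gamma-}$ be the partition functions above $\gamma$ when row $n$ is $+$ and $-$, respectively. Let $D$ consist of rows $k+1,\dots,n-1$ without the even nodes of row $k+1$. Let $F^+$ be the event that all odd nodes of row $n-1$ are inactive, and define $F^-$ likewise with the even nodes. The event $F^+$ is increasing, while $F^-$ and $\{\gamma\text{ inactive}\}$ are decreasing. By FKG,
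\[
\frac{Z^{\gamma+}}{Z^{\gamma-}}=\frac{\pi_D(F^+\mid\gamma\text{ inactive})}{\pi_D(F^-\mid\gamma\text{ inactive})}\le\frac{\pi_D(F^+)}{\pi_D(F^-)}=R(n-k).
\]
Now sum over $\gamma$ and the state below it.
\end{proof}

\subsection{Existence and asymptotics of the surface tension}

Let $n\le L$ exceed a large absolute constant, and let $k=\lfloor n/4\rfloor$. Lemma~\ref{lem:rsw} applies to $P_n^{-+}$ and the band of rows $k+1,\dots,n-k-1$. With Lemma~\ref{lem:circuit} it gives $R(n)\le e^{3C_1L/n}R(n-k)$. Iterating and summing a geometric series, we find absolute constants $C_0$ and $w_0$ such that
\begin{equation}\label{eq:push}
R_L(w)\le R_L(n)\le e^{C_0L/w}R_L(w),\qquad w_0\le w\le n\le L .
\end{equation}

Forcing one column to be inactive changes $Z_w^{ab}$ by a factor of at most $(1+\s)^w$. Cutting the cylinders open in this way gives $|\log R_{L+L'}(w)-\log R_L(w)-\log R_{L'}(w)|\le Cw$. By subadditivity there is $\tau_w\ge0$ with
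\begin{equation}\label{eq:tauw}
|\log R_L(w)+\tau_wL|\le Cw .
\end{equation}
By~\eqref{eq:push}, $\tau_w$ decreases to a limit $\tau$, and
\begin{equation}\label{eq:rate}
\tau\le\tau_w\le\tau+C_0/w,\qquad w\ge w_0 .
\end{equation}
Taking $w=\lceil\sqrt L\rceil$ in \eqref{eq:push}--\eqref{eq:rate} proves~\eqref{eq:Rest}, and shows that this $\tau$ is the limit in~\eqref{eq:tau}.

Next fix $w$ and let $\s\to\infty$. We compute $Z_w^{++}$ and $Z_w^{+-}$ with a column-to-column transfer matrix, in which two adjacent columns holding $j$ active nodes have weight $\s^{j/2}$. Each of the $w-1$ rows holds at most one of these nodes, and consecutive non-empty rows hold nodes of the same parity. For the boundary $++$ we thus have $j\le w-1$, with equality only for the even pattern. For $+-$ we have $j\le w-2$. Equality means that one row is empty, with even nodes below it and odd nodes above it.

Divide the weights by $\s^{(w-1)/2}$ and $\s^{(w-2)/2}$, respectively. In the limit, the first matrix counts a single state. The second counts walks with steps $\pm1$ on $w$ points, the position being the height at which a column changes pattern. By continuity of the spectral radius,
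\[
\tau_w-\tfrac12\log\s\to-\log\Big(2\cos\frac{\pi}{w+1}\Big).
\]
As $C_0$ does not depend on $\s$, letting $w\to\infty$ in~\eqref{eq:rate} gives $2\tau=\log(\s/4)+o(1)$.

\subsection{Positivity of the surface tension}

\begin{lemma}[Decay of connections]\label{lem:decay}
For every plus domain $D$ and all even nodes $u,v\in D$,
\[
\pi_D(\text{a minus path in $D$ joins $u$ and $v$})\le e^{-2\tau\|u-v\|_\infty}.
\]
\end{lemma}

\begin{proof}
Call this probability $\alpha$. We may assume that $v$ lies $m=\|u-v\|_\infty>0$ columns to the right of $u$. Take $w$ large and $L=2mk$ large. Place in the cylinder the translates, by multiples of $(2m,0)$, of $D$ and of its reflection in the column of $v$. By (F2), each of the $2k$ corresponding connections has $P_w^{++}$-probability at least $\alpha$. Together they produce a winding minus circuit. By FKG and Lemma~\ref{lem:circuit}, $\alpha^{2k}\le R_L(w)^2$. Letting $k\to\infty$ gives $\alpha\le e^{-2\tau_wm}\le e^{-2\tau m}$.
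\end{proof}

Suppose that $\tau>0$ and $\pi^+=\pi^-$. Under this measure, Lemma~\ref{lem:decay} bounds both minus and plus connections. A large square is then unlikely to be crossed by a path of either sign, which contradicts duality. So $\tau>0$ implies coexistence.

Conversely, suppose that $\theta^+>\theta^-$. Let $A$ be the decreasing event that a given $w\times w$ box contains fewer active even nodes than active odd nodes. By the ergodic theorem, $\varepsilon_w:=\pi^+(A)\to0$ and $\pi^-(A)\to1$ as $w\to\infty$. Take $w$ large and odd, $n=3w$ and $L=8wk$.

Divide the cylinder into $k$ cells of $8w$ columns. In cell $j$ place, side by side and disjointly, a square quad, a $w\times w$ box and another square quad. The box lies in rows $w+1,\dots,2w$, and $A_j$ is the corresponding even translate of $A$. The quads have side $n-1$, and their horizontal arcs lie in $\mathbb L^+$, in rows $0,1$ and in rows $n-1,n$. Under $P_n^{++}$ these arcs are inactive. By (F2) and~\eqref{eq:half}, each quad has a plus crossing with probability at least $\frac12$, whatever the state outside it.

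Let $F$ be the event that all $2k$ quads have plus crossings. On $F$, condition in each cell on the leftmost crossing of the left quad and the rightmost crossing of the right quad. The boxes then lie in disjoint plus domains, which are independent. In each of them $A_j$ has probability at most $\pi^+(A)$. Therefore
\[
4^{-k}P_n^{++}\Big(\bigcap_jA_j\Big)\le P_n^{++}\Big(F\cap\bigcap_jA_j\Big)\le\varepsilon_w^k .
\]
The same construction with the signs reversed encloses a given box in a minus domain with $P_n^{--}$-probability at least $\frac14$. Hence $P_n^{--}(A_j)\ge\frac14\pi^-(A)\ge\frac18$. By Lemma~\ref{lem:ratio}a) and FKG,
\[
P_n^{++}\Big(\bigcap_jA_j\Big)\ge R_L(w)^2\,8^{-k}.
\]
Thus $R_L(w)^2\le(32\varepsilon_w)^k$. Letting $k\to\infty$ gives $16w\tau_w\ge-\log(32\varepsilon_w)$. So $w\tau_w\to\infty$ along odd $w$, and~\eqref{eq:rate} shows that $\tau>0$. This completes the proof of Theorem~\ref{thm:tension}.\qed

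\section{Proof of Theorem~\ref{thm:mixing} (mixing time)}\label{sec:mixing}

We have $c\,\trel\le\tmix\le\trel\log(4/\min_x\pi(x))\le CL^2\trel$; see~\cite{LP}. It is therefore enough to bound $\trel$.

\subsection{Upper bound}

For a set $B$ of nodes, let $\Var_Bf$ be the conditional variance of $f$ given the state outside $B$. The next lemma is the usual canonical-path bound for a thin strip, as in~\cite{Mar}.

\begin{lemma}\label{lem:strip}
If $B$ is a union of at most $m$ rows, then $\pi(\Var_Bf)\le L^4C^m\cD(f)$.
\end{lemma}

\begin{proof}
Condition on the state outside $B$, so that the law in $B$ is $\pi_D$ for some $D\subseteq B$. Order $D$ column by column. Let $U$ be the set of the first $k$ nodes, $F$ the set of later nodes adjacent to $U$, and $U'$ the rest. Then $|F|\le3m$. For independent $x,y$ with law $\pi_D$, let $z_k$ equal $y$ on $U$, zero on $F$, and $x$ on $U'$. Writing $Z_U$ for the partition function of $U$, we have
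\[
\pi_D(y_U)\le\s^{|y_U|}(1+\s)^{|F|}\frac{Z_{U'}}{Z_D},\qquad \pi_D(x_{U'})\le\s^{|x_{U'}|}(1+\s)^{|F|}\frac{Z_U}{Z_D},\qquad Z_UZ_{U'}\le Z_D .
\]
So the law of $z_k$ is at most $(1+\s)^{6m}\pi_D$. We pass from $z_k$ to $z_{k+1}$ by at most five deactivations and one activation, all at the next node or its neighbors. The intermediate states thus have law at most $C^m\pi_D$. Each transition has rate at least $\min(\nu,p\mu)$. Apply Cauchy--Schwarz to the at most $6L^2$ steps from $x$ to $y$, and average over the state outside $B$.
\end{proof}

Let $w=\lceil\sqrt L\rceil$ and $M=R_L(L)/R_L(w)^3$. By~\eqref{eq:Rest}, $M=e^{2\tau L+O(\sqrt L)}$. Let $x$ have law $\pi$. Independently, let $y$ have the law $P^{++}$ of the cylinder with boundary rows $-w$ and $L-w$. For $0\le j\le L-2w$, consider the two sets of rows of the torus
\[
J_j=\{0,\dots,j\},\qquad I_j=\{j+w,\dots,L-w\}.
\]
Given $x$ on $I_j$, the remaining rows form a cylinder of height $j+2w$ with boundary rows taken from $x$. Both parts of Lemma~\ref{lem:ratio} together give
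\begin{equation}\label{eq:minor}
P^{++}(y_{J_j})\le M\,\pi(y_{J_j}\mid x_{I_j})\qquad\text{for all }x,y .
\end{equation}

Let $z_j$ equal $y$ on $J_j$ and $x$ on $I_j$, with the other rows drawn from the conditional law under $\pi$. Let $z_*$ equal $y$ on $J_{L-2w}$, with all other rows drawn from the conditional law, independently of $x$. By~\eqref{eq:minor}, each term of the sequence
\[
x,\ z_0,\ z_1,\ \dots,\ z_{L-2w},\ z_*
\]
has law at most $M\pi$. Two consecutive terms $z,z'$ agree outside a fixed set $B$ of at most $2w$ rows. Comparing $f(z)$ and $f(z')$ with their common conditional mean given the state outside $B$, we get
\[
\E\big(f(z)-f(z')\big)^2\le4M\,\pi(\Var_Bf).
\]
Since $z_*$ is independent of $x$, Cauchy--Schwarz and Lemma~\ref{lem:strip} give
\[
\Var_\pi f\le\E\big(f(x)-f(z_*)\big)^2\le4ML^6C^{2w}\cD(f).
\]
This is the upper bound.

\subsection{Lower bound}

If $\tau=0$, the test function $x_i$ gives $\trel\ge c$. From now on assume that $\tau>0$.

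A \emph{cluster} is a connected component of the inactive nodes in $\mathbb L^-$. Its \emph{diameter} is the $\ell^\infty$-diameter of a lift to the plane, which is infinite if the cluster winds around the torus. Our bottleneck is the boundary of the increasing event
\[
\cS=\{\text{every cluster has diameter at most }L-4\}.
\]

Let $K$ be a connected set in $\mathbb L^-$ of diameter at most $L-4$. Let $\partial K$ be its outer boundary in $\mathbb L^-$, and $K^\circ$ the set of odd nodes with all four neighbors in $K$. If $\partial K$ is active, all other odd neighbors of $K$ are blocked, so $K\cup K^\circ$ is cut off from the rest. Writing $H_K$ for the increasing event that $K\cup\partial K$ is active, we obtain
\begin{equation}\label{eq:cluster}
P(K\text{ is a cluster})=(1+\s)^{|K^\circ|}\s^{-|K|}\,P(H_K).
\end{equation}
Here $P$ may be $\pi$, or $\pi_D$ with $D\supseteq K\cup\partial K\cup K^\circ$. It may also be conditioned on the states of even nodes outside $K$.

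\begin{lemma}\label{lem:clusters}
For every set $F$ of even nodes and every $m\ge0$,
\[
\pi\big(\text{some cluster has diameter in }[m,L-4]\ \big|\ F\text{ active}\big)\le L^6e^{-2\tau m}.
\]
Moreover, $\cD(1_\cS)\le L^Ce^{-2\tau L}$.
\end{lemma}

\begin{proof}
Such a cluster lies in one of the $L^2$ squares with $(L-3)^2$ nodes. Fix a square, and add to it the even nodes of the surrounding ring. This gives a plus domain $D$ embedded in the torus. For $K$ in the square and disjoint from $F$, \eqref{eq:cluster} and (F2) give
\[
\pi(K\text{ is a cluster}\mid F\text{ active})\le\pi_D(K\text{ is a cluster}\mid F\cap D\text{ active}).
\]
Fix two nodes of the square at distance at least $m$, and sum over the sets $K$ containing both. The sum is at most the conditional probability that a minus path in $D$ joins them. By FKG we may drop the conditioning, and Lemma~\ref{lem:decay} gives the bound $e^{-2\tau m}$. There are at most $L^4$ pairs of nodes, which proves the first claim.

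The process can leave $\cS$ only by deactivating an even node $v$. This merges $v$ with the adjacent clusters. None of them is adjacent to two lifts of $v$, since their diameters are at most $L-4$. So before the transition there is a cluster of diameter $L-4$, or there are two distinct clusters whose diameters add up to at least $L-5$. For two distinct clusters, \eqref{eq:cluster} gives
\[
\pi(K_1\text{ and }K_2\text{ are clusters})=\pi(K_2\text{ is a cluster})\,\pi(K_1\text{ is a cluster}\mid H_{K_2}).
\]
The proof of the first claim bounds the sum over all $K$ with diameter in $[m,L-4]$, not only the probability of the union. Apply that bound to $K_1$ and then to $K_2$, and sum over $v$ and the two diameters.
\end{proof}

\begin{lemma}\label{lem:mass}
For large $L$ we have $c\le\pi(\cS)\le\frac12$.
\end{lemma}

\begin{proof}
On $\cS$ no minus circuit winds around the torus. By duality, a plus path crosses a band of $L$ rows. So $\cS$ is disjoint from its translate by one node, and $\pi(\cS)\le\frac12$.

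Let $\Lambda$ be a square of side $\lfloor L/4\rfloor$, and surround it by two horizontal and two vertical bands of width $\lfloor L/20\rfloor$. By Lemma~\ref{lem:rsw}, the symmetries of the torus and FKG, all four bands contain winding plus circuits with probability at least $c$. In that case a plus circuit surrounds $\Lambda$ within a concentric square of side $L/2$.

Condition on the outermost such circuit. By Lemma~\ref{lem:decay}, the probability that $\Lambda$ contains a minus path of diameter at least $L/20$ is at most $L^4e^{-\tau L/10}\le\frac12$. The increasing event that $\Lambda$ contains no such path thus has probability at least $c/2$. Choose a bounded number of squares $\Lambda$ such that every set of diameter at most $L/10$ lies in one of them. The intersection of the corresponding events is contained in $\cS$, and FKG completes the proof.
\end{proof}

The two lemmas give $\trel\ge\pi(\cS)(1-\pi(\cS))/\cD(1_\cS)\ge L^{-C}e^{2\tau L}$.\qed

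\section{Proof of Theorem~\ref{thm:large} (delay in large grids)}\label{sec:large}

Part c) and the stability claims follow from~\eqref{eq:thetalim}.

\subsection{Bounded delay}

Suppose that $\lambda<\mu\theta^-$. Choose a plus domain $D\ni i$ with $\mu\pi_D(x_i=1)>\lambda$, and let $L$ be so large that $D$ embeds in the torus. Give each node independent Poisson clocks of rates $\nu$, $p\mu$ and $(1-p)\mu$. They govern activation attempts, completions with a back-off, and completions without one. Let $(X^D,Q^D)$ be the stationary system on the subgraph $D$, driven by the same clocks and arrivals.

The clocks preserve the order $\preceq$, and the outside neighbors of $D$ are odd. Hence $X\preceq X^D$ on $D$ at all times, and in particular $X_i\ge X_i^D$. Every completion at $i$ in the small system is thus a completion in the torus. In any time interval, the numbers of starts and of completions differ by at most one. By Loynes' formula, $Q(0)$ is the supremum over $t\ge0$ of the number of arrivals minus the number of starts in $(-t,0]$, and likewise for $Q^D(0)$. Therefore $\E Q\le\E Q^D+2$. This bound is finite and does not depend on $L$, which proves a).

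\subsection{Exponential delay}

Suppose that $2\theta^-<\rho<\theta^++\theta^-$. Then phases coexist, so $\tau>0$ by Theorem~\ref{thm:tension}. In Proposition~\ref{prop:formula} we have $\delta\ge c$ by~\eqref{eq:thetalim}, and
\[
\eta(g)\le\frac\mu\lambda\,\|g\|_{L^2(\pi)}\le\frac{\mu^2}\lambda\,\trel .
\]
The upper bound now follows from Theorem~\ref{thm:mixing}.

For the lower bound, let $F$ be the event that a plus circuit surrounds $i$ in the square annulus with radii $L/8$ and $L/4$ centered at $i$. If $F$ fails, a minus path crosses this annulus. So $\pi(\cS\setminus F)\to0$ by Lemma~\ref{lem:clusters}. On $F$, condition on the outermost circuit and the state outside it. The law inside is $\pi_D$ for a plus domain $D$, and $\pi_D(x_i=1)\le\theta^-$. The event $\{x_i=1\}$ is decreasing and $\cS$ is increasing, so FKG gives
\[
\pi(\cS\cap\{x_i=1\})\le\theta^-\pi(\cS)+o(1).
\]
By Lemma~\ref{lem:mass}, $b:=\lambda\pi(\cS)-\mu\pi(\cS\cap\{x_i=1\})\ge c$ for large $L$.

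In stationarity the process leaves $\cS$ at mean rate $\Phi:=\cD(1_\cS)$. Hence
\[
\mathbb P\big(X(0)\in\cS,\ X_i(s)=1\big)\le\pi(\cS\cap\{x_i=1\})+s\Phi .
\]
The queue length $Q(t)$ is non-negative, and it is at least the number of arrivals in $[0,t]$ minus the number of completions minus one. Restricting to the event $\{X(0)\in\cS\}$, we obtain
\[
\E Q\ge\lambda t\,\pi(\cS)-\mu\int_0^t\mathbb P\big(X(0)\in\cS,\ X_i(s)=1\big)\,ds-1\ge bt-\tfrac12\mu\Phi t^2-1 .
\]
Take $t=b/(\mu\Phi)$. By Lemma~\ref{lem:clusters}, $\E Q\ge b^2/(2\mu\Phi)-1\ge L^{-C}e^{2\tau L}$. This proves b).\qed

\section{Concluding remarks}\label{sec:concl}

We have determined the heavy-traffic delay in a fixed toric grid, and the growth of the delay with the size of the grid at every activity factor. In the second regime, the loads at which the delay is exponential are determined by two equilibrium densities, and the rate by the surface tension.

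Some questions remain. Theorem~\ref{thm:large} does not cover the loads $2\theta^-$ and $\theta^++\theta^-$. We expect that the error $O(\sqrt L)$ in the exponent can be reduced to $O(\log L)$, which would give polynomial mixing whenever the Gibbs measure is unique, but we have not proved this. Our results neither use nor show that the activity factors with phase coexistence form an interval. Uniqueness is known for $\s<2.538$~\cite{SSSY} and coexistence for $\s>5.3506$~\cite{BCGRT}. Finally, dummy packets are essential to our arguments, since without them the activity process depends on the queues.

\begin{thebibliography}{99}
\small

\bibitem{BJZ} S.~Baldassarri, V.~Jacquier, A.~Zocca, Critical configurations of the hard-core model on square grid graphs, arXiv:2308.05041.

\bibitem{BD} V.~Beffara, H.~Duminil-Copin, The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$, Probab. Theory Related Fields 153 (2012).

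\bibitem{BS} J.~van den Berg, J.E.~Steif, Percolation and the hard-core lattice gas model, Stochastic Process. Appl. 49 (1994).

\bibitem{BCGRT} A.~Blanca, Y.~Chen, D.~Galvin, D.~Randall, P.~Tetali, Phase coexistence for the hard-core model on $\Z^2$, Combin. Probab. Comput. 28 (2019); arXiv:1611.01115.

\bibitem{BKMS} R.R.~Boorstyn, A.~Kershenbaum, B.~Maglaris, V.~Sahin, Throughput analysis in multihop CSMA packet radio networks, IEEE Trans. Commun. 35 (1987).

\bibitem{Borgs} C.~Borgs, J.T.~Chayes, A.~Frieze, J.H.~Kim, P.~Tetali, E.~Vigoda, V.H.~Vu, Torpid mixing of some Monte Carlo Markov chain algorithms in statistical physics, Proc. FOCS (1999).

\bibitem{BBL} N.~Bouman, S.C.~Borst, J.S.H.~van Leeuwaarden, Delay performance and mixing times in random-access networks, arXiv:1305.3774.

\bibitem{BH} A.~Bovier, F.~den Hollander, Metastability: A Potential-Theoretic Approach, Springer, 2015.

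\bibitem{CGMS} F.~Cesi, G.~Guadagni, F.~Martinelli, R.H.~Schonmann, On the two-dimensional stochastic Ising model in the phase coexistence region near the critical point, J. Stat. Phys. 85 (1996).

\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius, V.~Tassion, Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$, Comm. Math. Phys. 349 (2017).

\bibitem{DT} H.~Duminil-Copin, V.~Tassion, Renormalization of crossing probabilities in the planar random-cluster model, arXiv:1901.08294.

\bibitem{GHM} H.-O.~Georgii, O.~H\"aggstr\"om, C.~Maes, The random geometry of equilibrium phases, in: Phase Transitions and Critical Phenomena, vol.~18, Academic Press, 2001.

\bibitem{GH} H.-O.~Georgii, Y.~Higuchi, Percolation and number of phases in the two-dimensional Ising model, J. Math. Phys. 41 (2000); arXiv:math/9907186.

\bibitem{JLNSW} L.~Jiang, M.~Leconte, J.~Ni, R.~Srikant, J.~Walrand, Fast mixing of parallel Glauber dynamics and low-delay CSMA scheduling, arXiv:1008.0227.

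\bibitem{LP} D.A.~Levin, Y.~Peres, Markov Chains and Mixing Times, 2nd ed., AMS, 2017.

\bibitem{LM} M.~Lotfinezhad, P.~Marbach, Throughput-optimal random access with order-optimal delay, arXiv:1009.5944.

\bibitem{Mar} F.~Martinelli, On the two-dimensional dynamical Ising model in the phase coexistence region, J. Stat. Phys. 76 (1994).

\bibitem{NZB} F.R.~Nardi, A.~Zocca, S.C.~Borst, Hitting time asymptotics for hard-core interactions on grids, J. Stat. Phys. 162 (2016); arXiv:1503.06757.

\bibitem{Neuts} M.F.~Neuts, Matrix-Geometric Solutions in Stochastic Models, Johns Hopkins University Press, 1981.

\bibitem{Randall} D.~Randall, Slow mixing of Glauber dynamics via topological obstructions, Proc. SODA (2006).

\bibitem{SSSY} A.~Sinclair, P.~Srivastava, D.~\v Stefankovi\v c, Y.~Yin, Spatial mixing and the connective constant: optimal bounds, Probab. Theory Related Fields 168 (2017).

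\bibitem{SA} V.G.~Subramanian, M.~Alanyali, Delay performance of CSMA in networks with bounded degree conflict graphs, Proc. ISIT (2011).

\bibitem{ZBLN} A.~Zocca, S.C.~Borst, J.S.H.~van Leeuwaarden, F.R.~Nardi, Delay performance in random-access grid networks, Performance Evaluation 70 (2013); arXiv:1307.1532.

\end{thebibliography}

\end{document}
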